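\documentclass{article}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{Orbits of two commuting linear maps\\ and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\let\eps\varepsilon
\let\ph\varphi
\def\BB{\mathbb B}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\QQ{\mathbb Q}
\def\ii{\mathrm i}

\begin{document}

\maketitle

\begin{abstract}
We reduce Hilbert's tenth problem over the rationals to the problem of
hitting a half-space by the orbit of two commuting linear maps. The former
problem has recently been proved undecidable. So the chamber hitting
problem and the nonnegativity problem for linear recurrences, both open for
one index, are undecidable for two.

From the classical tenth problem we derive that the Skolem problem is
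undecidable for three fixed commuting integer matrices, and that no
algorithm decides whether a sum of seven linear recurrent sequences with
independent indices has a zero. The previous bound on the number of
summands was 557844.

We also show that regular realizability becomes undecidable when one marker
is inserted into the blocks of the permutation filter.
\end{abstract}

\section*{Introduction}

Take pairwise commuting linear maps $\Phi_1,\dots,\Phi_r$ of the space
$\QQ^D$ and a vector $x\in\QQ^D$. The \emph{orbit} of $x$ is the set
\[
\{\Phi_1^{n_1}\cdots\Phi_r^{n_r}x:\ n_1,\dots,n_r\in\NN\},
\qquad \NN=\{0,1,2,\dots\}.
\]
The \emph{chamber hitting problem} asks whether the orbit contains a point
that satisfies a given system of linear equalities and inequalities.

For $r=1$ the values of a linear function along the orbit form a linear
recurrent sequence (LRS). Two special cases are then classical.

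\medskip
\textbf{The Skolem problem.} Does a given LRS have a zero term?

\smallskip
\textbf{The nonnegativity problem.} Are all terms of a given LRS
nonnegative?
\medskip

The first is decidable for recurrences of degree at most~$4$
\cite{MST,Ver}, the second for degree at most~$5$ \cite{OW}. Both are open
in all higher degrees; see \cite{LOW} for the present state of the Skolem
problem.

Tarasov and Vyalyi \cite{TV} proved that the chamber hitting problem for one
map is Turing equivalent to a problem about regular languages, the
realizability problem for the permutation filter. They left its
decidability open and looked for undecidable problems close to it. Their
example rests on products of two \emph{noncommuting} matrices, where the
order of the factors can record a whole computation.

A product of commuting matrices records only $r$ integers. Hitting a single
point is then decidable for all~$r$ \cite{BBCIL}. Hitting a hyperplane is
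undecidable for large~$r$, by a reduction from Hilbert's tenth problem
\cite{BHHKP}. That reduction spends one matrix on each unknown, so
Matiyasevich's nine unknowns theorem \cite{Jones} gives $r=9$ (see
\cite{SunZ} for recent work on the number of unknowns). To our knowledge,
the tenth problem is not known to be undecidable in two or three unknowns.
Exponential Diophantine equations are undecidable in three unknowns
\cite{Mat79}, but their exponents are nonlinear, so they do not describe
orbits of linear maps. For two commuting maps Bell and Semukhin \cite{BS}
proved NP-hardness.

The main result of this paper is that two maps are enough. From a
polynomial $P$ in any number of unknowns we construct an LRS $w_P(m,n)$ with
two indices. It has a positive term iff $P$ has a rational zero, and it has
a positive term with $m\mid n$ iff $P$ has an integer zero
(Theorem~\ref{th:code}). This construction and a variant of it give the
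following.
\begin{itemize}
\item[--] The chamber hitting problem and the nonnegativity problem are
undecidable for two commuting maps (Theorem~\ref{th:two}).
\item[--] The Skolem problem is undecidable for three commuting maps, even
if the maps and the initial vector are fixed (Theorem~\ref{th:three}).
\item[--] It is undecidable whether $u^{(1)}_{n_1}+\dots+u^{(7)}_{n_7}=0$ is
solvable for seven given LRS of algebraic numbers (Theorem~\ref{th:sum}).
Undecidability for some number of summands was conjectured by Cerlienco,
Mignotte and Piras \cite{CMP}. Derksen and Masser \cite{DM} proved it for
$557844$ summands.
\end{itemize}
The first item combines our reduction with the undecidability of the tenth
problem over~$\QQ$, which was proved in a recent preprint \cite{OpenAI} and
is used here as a black box. The reduction itself and the other two items
do not depend on that preprint. We do not settle the problems for one map,
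or the Skolem problem for two maps.

The proofs rest on one observation. Let $\delta(n)$ be the angle $n\theta$
reduced modulo $2\pi$. Then $n\delta(m)-m\delta(n)$ is an integer multiple
of~$2\pi$, whatever $\theta$ is. With many independent angles, one pair
$(m,n)$ carries many integers. These can be prescribed up to a common
factor, and an LRS can read them.

Several ingredients have predecessors. The expression above is the
determinant of two rational approximations to $\theta/2\pi$. Richardson
\cite{Rich} used sines to pack many unknowns into one real variable.
Irrational rotations yield undecidable first-order theories, with
alternating quantifiers, in \cite{Hier,BH}; for theories involving LRS see
\cite{KNO}. Ouaknine and Worrell \cite{OW} expressed Diophantine
approximation properties of an angle through terms like $n\sin n\theta$.
Merging a divisibility and an inequality into one unknown is a device of
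Matiyasevich and Robinson \cite{MR}.

The paper is arranged as follows. Section~\ref{sec:lrs} collects closure
properties of LRS with several indices. Section~\ref{sec:problems} states
the problems and derives the results on two and three maps from
Theorem~\ref{th:code}, which is proved in Section~\ref{sec:reduction}. Sums
of LRS are treated in Section~\ref{sec:sums}. In Section~\ref{sec:variants}
we return to regular languages, and then give applications to multiple
reachability and to probabilistic automata.

\section{Algebraic properties of multiple recurrences}\label{sec:lrs}

An \emph{$r$-fold LRS} is a function $w\colon\NN^r\to\QQ$ of the form
\begin{equation}\label{eq:lrs}
w(n_1,\dots,n_r)=h(\Phi_1^{n_1}\cdots\Phi_r^{n_r}x),
\end{equation}
where $\Phi_1,\dots,\Phi_r$ are pairwise commuting rational matrices, $x$ is
a rational vector and $h$ is a linear function with rational coefficients.
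In algorithmic problems $w$ is given by these data. We call $w$
\emph{integral} if all the data are integers. By the Cayley--Hamilton
theorem, $1$-fold LRS are ordinary LRS.

The following facts are standard, and all constructions in them are
effective.

\begin{prop}\label{pr:closure}
\begin{itemize}
\item[\textup{(i)}] Rational constants and the functions $n_s$ are $r$-fold
LRS. So are $\cos n_s\theta$ and $\sin n_s\theta$ if $\cos\theta$ and
$\sin\theta$ are rational.
\item[\textup{(ii)}] The class of $r$-fold LRS is closed under sums,
products and the shifts $n_s\mapsto n_s+1$. The same holds for integral
$r$-fold LRS.
\item[\textup{(iii)}] For an $r$-fold LRS $w$ there is an integer $c\geq1$
such that $c^{2+n_1+\dots+n_r}w$ is integral.
\item[\textup{(iv)}] Let $w_a$ be a polynomial in a parameter $a$ whose
coefficients are $r$-fold LRS. Then $w_a$ has a
representation~\eqref{eq:lrs} in which only $h$ depends on~$a$, and does so
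polynomially. One number $c$ in \textup{(iii)} serves for all $a\in\ZZ$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), take as $\Phi_s$ the identity, a unipotent Jordan block of
order~$2$, or the rotation through~$\theta$; the other matrices are
identities. In (ii), a sum is given by direct sums of the matrices, a
product by their Kronecker products, and a shift by the vector $\Phi_sx$.
In (iii), let $c$ be a common denominator of the data. In (iv), take the
direct sum of the representations of the coefficients.
\end{proof}

Because of the shifts, it does not matter whether the indices start from $0$
or from~$1$.

\section{Orbits of commuting maps and Diophantine equations}
\label{sec:problems}

As in \cite{TV}, a \emph{chamber} is a subset of $\QQ^D$ obtained by
prescribing the signs ($+1$, $-1$ or $0$) of finitely many affine functions.

\medskip
\textbf{Chamber hitting problem for $r$ maps} (CHP$_r$).

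{\sc INPUT:} pairwise commuting rational matrices $\Phi_1,\dots,\Phi_r$ of
order~$D$; a vector $x\in\QQ^D$; a chamber in $\QQ^D$.

{\sc OUTPUT:} `yes' if the orbit of $x$ meets the chamber, `no' otherwise.
\medskip

For chambers $\{h=0\}$ with $h$ linear, this is the \emph{Skolem problem for
$r$ maps}. For chambers $\{h>0\}$ it is the \emph{half-space hitting
problem}. The answer to the latter is `no' iff the $r$-fold LRS defined by
$-h$ is nonnegative.

We use two results on Diophantine equations.

\medskip
\textbf{The DPRM theorem} (Davis, Putnam, Robinson, Matiyasevich; see
\cite{Mat}). \emph{For each recursively enumerable set $S\subseteq\NN$ there
is a polynomial $P\in\ZZ[a,y_1,\dots,y_k]$ such that $a\in S$ iff
$P(a,y)=0$ for some $y\in\ZZ^k$.}

\medskip
\textbf{The tenth problem over $\QQ$} (OpenAI \cite{OpenAI}; see also
\cite{SunQ}). \emph{No algorithm decides whether a given polynomial with
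integer coefficients has a rational zero.}
\medskip

Our central statement connects both problems with one sequence.

\begin{theorem}\label{th:code}
There is an algorithm that takes a polynomial $P\in\ZZ[y_1,\dots,y_k]$ and
outputs a $2$-fold LRS $w_P$ with the following properties.
\begin{itemize}
\item[\textup{(a)}] $P$ has a zero in $\QQ^k$ iff $w_P(m,n)>0$ for some
$m,n$.
\item[\textup{(b)}] $P$ has a zero in $\ZZ^k$ iff $w_P(m,n)>0$ for some
$m,n\geq1$ with $m\mid n$.
\end{itemize}
In both cases, if such pairs exist, then $m$ and $n$ can be taken
arbitrarily large. If $mn=0$ or $m=n$, then $w_P(m,n)\leq0$. If the
coefficients of $P$ are integer polynomials in a parameter~$a$, then $w_P$
can be chosen polynomial in~$a$.
\end{theorem}

The proof is given in Section~\ref{sec:reduction}. Part (a) yields the next
theorem at once.

\begin{theorem}\label{th:two}
The tenth problem over $\QQ$ is $m$-reducible to the half-space hitting
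problem for two commuting maps. Hence, by \textup{\cite{OpenAI}},
\textup{CHP}$_2$ and the nonnegativity problem for $2$-fold LRS are
undecidable.
\end{theorem}

\begin{remark}
A $2$-fold LRS is the array of Taylor coefficients of the rational function
$h\big((I-s\Phi_1)^{-1}(I-t\Phi_2)^{-1}x\big)$. So the same reduction
applies to nonnegativity of the coefficients of a rational function in two
variables. It also applies to nonnegativity for all large $m$ and $n$, since
the positive terms of $w_P$ persist.
\end{remark}

With a third map we can hit a hyperplane, and we need only the DPRM theorem.

\begin{theorem}\label{th:three}
Let $S\subseteq\NN$ be recursively enumerable. There are pairwise commuting
integer matrices $\Phi_1,\Phi_2,\Phi_3$, an integer vector $x$ and a linear
function $h_a$, whose coefficients are integer polynomials in~$a$, such that
\[
a\in S\iff h_a(\Phi_1^{n_1}\Phi_2^{n_2}\Phi_3^{n_3}x)=0\quad
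\text{for some } n_1,n_2,n_3\in\NN.
\]
In particular, the Skolem problem for three maps is undecidable, even when
only the hyperplane is given as input.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:code} to the polynomial from the DPRM theorem. By
Proposition~\ref{pr:closure} we get an integral $2$-fold LRS $W_a$ that is
polynomial in~$a$ and has the same signs as~$w_P$. Put
\begin{equation}\label{eq:E}
E_a(m,n,t)=mt-n-mn\,\big(W_a(m,n)-1\big).
\end{equation}
For $m,n\geq1$ the only root of this expression in $t$ is
\[
t=\frac nm+n\,\big(W_a(m,n)-1\big).
\]
It is an integer iff $m\mid n$. It is positive if $W_a(m,n)\geq1$, and it is
at most $n/m-n\leq0$ otherwise. By Theorem~\ref{th:code}(b), $E_a$ has a
zero in positive integers iff $a\in S$. It remains to shift the three
indices and apply Proposition~\ref{pr:closure}(iv).
\end{proof}

\section{Reduction of the tenth problem to the\\ half-space hitting problem}
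\label{sec:reduction}

The plan is as follows. We fix $k+1$ independent rational rotations and
attach to each pair $(m,n)$ an integer vector $z(m,n)$. If the rotation
angles at times $m$ and $n$ are close to zero, then $2\pi z(m,n)$ is
approximated very well by a vector of $2$-fold LRS. The unknown factor
$2\pi$ does no harm in a homogeneous equation. One inequality then says that
the angles are small and that $z(m,n)$ solves the equation. Finally, we
realize a given solution at times so early that the approximation is still
accurate.

\paragraph{The rotations.}
Let $p_0,\dots,p_k$ be the first $k+1$ primes congruent to $1$ modulo~$4$.
Factor $p_j=\varpi_j\bar\varpi_j$ in $\ZZ[\ii]$ and define
$\theta_j\in(-\pi,\pi)$ by
\[
e^{\ii\theta_j}=\varpi_j/\bar\varpi_j .
\]
Then $\cos\theta_j$ and $\sin\theta_j$ are rational. By unique factorization
in $\ZZ[\ii]$, no nontrivial integer combination of
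$\theta_0,\dots,\theta_k$ lies in $2\pi\ZZ$.

We write $\|\alpha\|$ for the distance from a real number $\alpha$ to
$2\pi\ZZ$. Let $\delta_j(n)\in(-\pi,\pi]$ be the number congruent to
$n\theta_j$ modulo $2\pi$. Put
\begin{equation}\label{eq:z}
z_j(m,n)=\frac{n\,\delta_j(m)-m\,\delta_j(n)}{2\pi},\qquad 0\leq j\leq k .
\end{equation}

\begin{prop}\label{pr:z}
The numbers $z_j(m,n)$ are integers. If $m\mid n$, then $m\mid z_j(m,n)$.
\end{prop}

\begin{proof}
Write $\delta_j(m)=m\theta_j-2\pi b$ and $\delta_j(n)=n\theta_j-2\pi b'$
with $b,b'\in\ZZ$. The angle cancels in~\eqref{eq:z}, and
$z_j(m,n)=mb'-nb$.
\end{proof}

\paragraph{Two lemmas.}
For an integer $L\geq1$ let
\[
S_L(s)=\sum_{i=0}^{L-1}\binom{2i}{i}\frac{s^{2i+1}}{4^i(2i+1)}
\]
be a partial sum of the Taylor series of $\arcsin s$. Put
\[
\sigma(n)=\sum_{j=0}^k(2-2\cos n\theta_j),\qquad
Y_j(n)=S_L(\sin n\theta_j).
\]
By Proposition~\ref{pr:closure}, $\sigma$ and $Y_j$ are LRS. Note that
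\begin{equation}\label{eq:sigma}
0\leq\sigma(n)\leq\sum_{j=0}^k\delta_j(n)^2 .
\end{equation}
The first lemma says that these LRS read small angles accurately.

\begin{lemma}\label{le:read}
If $\sigma(n)\leq1/4$, then for all $j$
\[
|Y_j(n)|\leq|\delta_j(n)|\leq2\sigma(n)^{1/2}\leq1,\qquad
|Y_j(n)-\delta_j(n)|\leq\sigma(n)^L .
\]
\end{lemma}

The second is Kronecker's theorem with a polynomial bound on the waiting
time.

\begin{lemma}\label{le:kron}
From $k$ and an integer $\nu\geq1$ one can compute an integer
$A=A(k,\nu)\geq1$ with the following property. For all sufficiently large
integers $N$ and all real $\ph_0,\dots,\ph_k$, each set of $N^A$ consecutive
integers contains a number $\gamma$ such that
\[
\|\gamma\theta_j-\ph_j\|\leq N^{-\nu}\qquad(0\leq j\leq k).
\]
\end{lemma}

The lemmas are proved in Subsections~\ref{ss:read} and~\ref{ss:kron}.

\paragraph{The sequence.}
Fix an integer $d\geq\max(1,\deg P)$ and pass to the form
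\[
F(y_0,\dots,y_k)=y_0^d\,P(y_1/y_0,\dots,y_k/y_0).
\]
Let $c_F=d\,(1+\sum f^2)$, where $f$ runs over the coefficients of~$F$. As
the coefficients are integers, $c_F\geq d\sum|f|$. So for points $\xi,\eta$
of the cube $[-R,R]^{k+1}$ the mean value theorem gives
\begin{equation}\label{eq:lip}
|F(\xi)-F(\eta)|\leq c_FR^{d-1}\max_j|\xi_j-\eta_j| .
\end{equation}

Choose $A=A(k,2)$ and $L=d(A+1)$. Define the $2$-fold LRS
\[
T=m+n,\qquad \tau=\sigma(m)+\sigma(n),\qquad Z_j=nY_j(m)-mY_j(n),
\]
write $Z=(Z_0,\dots,Z_k)$, and put
\begin{equation}\label{eq:w}
w_P(m,n)=m^2\Big(1-4^Lc_F\,T^d\tau^L-F(Z)^2\Big)-(Z_0-6m)^2 .
\end{equation}
This is a $2$-fold LRS computable from~$P$. In Subsection~\ref{ss:code} we
check that it has the required properties.

\subsection{Proof of Lemma~\ref{le:read}}\label{ss:read}

Write $\delta=\delta_j(n)$ and $s=\sin\delta=\sin n\theta_j$. From
$2-2\cos\delta\leq1/4$ we get $\cos\delta>0$, so $\delta=\arcsin s$. Also
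\[
s^2=(1-\cos\delta)(1+\cos\delta)\leq2-2\cos\delta\leq\sigma(n)\leq1/4 .
\]
Hence $|\delta|\leq\frac\pi2|s|\leq2\sigma(n)^{1/2}$. The nonzero Taylor
coefficients of $\arcsin$ lie in $(0,1]$. Therefore $|S_L(s)|\leq|\delta|$
and
\[
|S_L(s)-\delta|\leq\frac{|s|^{2L+1}}{1-s^2}\leq s^{2L}\leq\sigma(n)^L .
\]
This proves the lemma.

\subsection{Proof of Lemma~\ref{le:kron}}\label{ss:kron}

We use the theorem of Baker and W\"ustholz \cite{BW} in the following form.
\emph{Let $\alpha_1,\dots,\alpha_s$ be nonzero algebraic numbers with fixed
determinations of their logarithms. From these data one can compute a
constant $C$ such that every nonzero sum $\Lambda=\sum b_j\log\alpha_j$ with
integer coefficients $|b_j|\leq B$, where $B\geq3$, satisfies
$|\Lambda|\geq B^{-C}$.}

Apply it to the logarithms $\ii\theta_0,\dots,\ii\theta_k$ and $\ii\pi$. Let
$b\in\ZZ^{k+1}$ be a nonzero vector with $\max|b_j|\leq R$, and write
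$b\cdot\theta=\sum b_j\theta_j$. Then $\|b\cdot\theta\|$ is the absolute
value of a nonzero linear form in these logarithms. Its coefficients are
bounded by $(k+1)R+3\leq(R+2)^{k+2}$. So we can compute an integer
$\kappa=\kappa(k)$ such that always
\begin{equation}\label{eq:baker}
\|b\cdot\theta\|\geq(R+2)^{-\kappa}.
\end{equation}

Put $A=(2\nu+1)(k+1+\kappa)+1$ and $R=N^{2\nu+1}$. Consider the
trigonometric polynomial
\[
f(\alpha_0,\dots,\alpha_k)=\prod_{j=0}^k\cos^{2R}\frac{\alpha_j-\ph_j}{2}
=\sum_{\max|b_j|\leq R}c_b\,e^{\ii\,b\cdot\alpha}.
\]
By the binomial formula,
\[
\sum_b|c_b|=1,\qquad
c_0=\left(4^{-R}\binom{2R}{R}\right)^{k+1}\geq(2R+1)^{-(k+1)} .
\]
Let $\gamma$ run over $N^A$ consecutive integers. For $b\neq0$, summing a
geometric progression and using~\eqref{eq:baker} gives
\[
\Big|\sum_\gamma e^{\ii\gamma\,b\cdot\theta}\Big|
\leq\frac1{|\sin(b\cdot\theta/2)|}
\leq\frac{\pi}{\|b\cdot\theta\|}\leq\pi(R+2)^\kappa .
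\]
Thus the mean value of $f(\gamma\theta)$ is at least
\[
(2R+1)^{-(k+1)}-\pi(R+2)^\kappa N^{-A}.
\]
By the choice of $A$, this exceeds $\frac12(2R+1)^{-(k+1)}$ for large~$N$.
So some $\gamma$ satisfies $f(\gamma\theta)\geq\frac12(2R+1)^{-(k+1)}$.

Recall that $\cos(\alpha/2)\leq e^{-\alpha^2/8}$ for $|\alpha|\leq\pi$. If
$\|\gamma\theta_j-\ph_j\|>N^{-\nu}$ held for some~$j$, we would have
\[
f(\gamma\theta)\leq\exp(-RN^{-2\nu}/4)=e^{-N/4}.
\]
For large $N$ this contradicts the lower bound. The thresholds for $N$
depend only on $k$ and~$\nu$, so the lemma is proved.

\subsection{Proof of Theorem~\ref{th:code}}\label{ss:code}

If $mn=0$ or $m=n$, then $Z_0=0$ and $w_P(m,n)\leq-35m^2\leq0$. If $P$
depends polynomially on~$a$, we choose one $d$ for all~$a$. Then only $F$
and $c_F$ in~\eqref{eq:w} depend on~$a$, and they do so polynomially. It
remains to prove (a) and~(b).

Write $z=(z_0(m,n),\dots,z_k(m,n))$ and suppose for a moment that
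$\tau\leq1/4$. By Lemma~\ref{le:read}, both $Z$ and $2\pi z$ lie in the cube
$[-T,T]^{k+1}$. The same lemma and~\eqref{eq:lip} give
\begin{equation}\label{eq:err}
|Z_j-2\pi z_j|\leq T\tau^L,\qquad
|F(Z)-(2\pi)^dF(z)|\leq c_F\,T^d\tau^L .
\end{equation}

\paragraph{From a positive term to a zero.}
Let $w_P(m,n)>0$. Then $m\geq1$ and
\begin{equation}\label{eq:three}
4^Lc_F\,T^d\tau^L+F(Z)^2+\Big(\frac{Z_0}m-6\Big)^2<1 .
\end{equation}
The three summands are nonnegative, so each is less than~$1$.

The first summand shows that $\tau<1/4$ and that both error bounds
in~\eqref{eq:err} are less than~$1$. The second then gives
$(2\pi)^d|F(z)|<2$. By Proposition~\ref{pr:z}, $F(z)$ is an integer. Hence
$F(z)=0$.

The third summand gives $|2\pi z_0-6m|<m+1\leq2m$, and so
\[
0<z_0<2m .
\]
Therefore $(z_1/z_0,\dots,z_k/z_0)$ is a rational zero of~$P$. If $m\mid n$,
then $m$ divides every $z_j$ by Proposition~\ref{pr:z}. In this case
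$z_0=m$, and the zero is integral.

\paragraph{From a zero to a positive term.}
Let $(y_1,\dots,y_k)$ be a rational zero of~$P$. Put $y_0=1$ and
$y=(y_0,\dots,y_k)$. Let $q\geq1$ be the least common denominator of
the~$y_j$. We take $N=qt+1$ with an integer $t\to\infty$. The constants in
the $O$-terms may depend on $P$ and~$y$.

By Lemma~\ref{le:kron} with $\nu=2$, there is an integer $\gamma$ with
$N^A\leq\gamma<2N^A$ and
\[
\gamma\theta_j\equiv-\frac{2\pi t\,qy_j}{N}+\eps_j\pmod{2\pi},\qquad
|\eps_j|\leq N^{-2}\qquad(0\leq j\leq k).
\]
Put $m=q\gamma$ and $n=N\gamma$. Since $qt=N-1$ and $qy_j\in\ZZ$, for large
$N$ we have
\[
\delta_j(m)=\frac{2\pi qy_j}{N}+q\eps_j,\qquad \delta_j(n)=N\eps_j .
\]
The errors $\eps_j$ cancel in~\eqref{eq:z}:
\[
2\pi z_j=N\gamma\Big(\frac{2\pi qy_j}{N}+q\eps_j\Big)-q\gamma N\eps_j
=2\pi my_j .
\]
Thus $z=my$, so $F(z)=0$ and $z_0=m$.

All the angles $\delta_j(m)$ and $\delta_j(n)$ are $O(N^{-1})$. Hence
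$\tau=O(N^{-2})$ by~\eqref{eq:sigma}. Moreover $T=O(N^{A+1})$, and therefore
\[
T^d\tau^L=O\big(N^{d(A+1)-2L}\big)=O(N^{-L}).
\]
Now~\eqref{eq:err} shows that $F(Z)\to0$ and $Z_0/m\to2\pi$. The left side
of~\eqref{eq:three} tends to $(2\pi-6)^2<1$. So $w_P(m,n)>0$ for all
large~$t$, and both $m$ and $n$ tend to infinity. If the zero is integral,
then $q=1$ and $m\mid n$. Theorem~\ref{th:code} is proved.

\begin{remark}
The matrices of $w_P$ are direct sums of Kronecker products of identities,
rational rotations and unipotent blocks. So in Theorem~\ref{th:two} we may
assume that all eigenvalues lie in $\QQ(\ii)$ and have absolute value~$1$.
\end{remark}

\section{Sums of linear recurrent sequences}\label{sec:sums}

In this section the terms of an LRS may be algebraic numbers.

\medskip
\textbf{Sum problem for $r$ sequences.}

{\sc INPUT:} LRS $u^{(1)},\dots,u^{(r)}$ of algebraic numbers, each with one
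index.

{\sc OUTPUT:} `yes' if $u^{(1)}_{n_1}+\dots+u^{(r)}_{n_r}=0$ for some
$n_1,\dots,n_r$, `no' otherwise.
\medskip

For $r=1$ this is the Skolem problem.

\begin{theorem}\label{th:sum}
The sum problem for seven sequences is undecidable, already for sequences
with terms in $\ZZ[\sqrt[5]{2}\,]$.
\end{theorem}

The sequence~\eqref{eq:w} does not help here, because it mixes its two
indices. We separate them at the price of a bound on the ratio $n/m$.

\begin{lemma}\label{le:sep}
There is an algorithm that takes $P\in\ZZ[y_1,\dots,y_k]$ and outputs
integral $1$-fold LRS $u$, $v$ and an integer $B\geq1$ such that $P$ has a
zero in $\ZZ^k$ iff there are integers $m,N\geq1$ with
\begin{equation}\label{eq:sep}
N^B\leq m,\qquad u(m)>0,\qquad v(Nm)>0 .
\end{equation}
\end{lemma}

\begin{proof}
We keep $F$, $d$, $c_F$, $\theta_j$ and $\sigma$ from
Section~\ref{sec:reduction}. This time we define $Y=(Y_0,\dots,Y_k)$ with
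$L=d+1$. Let $A=A(k,2d+2)$, let $B>A$ be odd, and let
$C=2^{d+1}c_F\geq4$. Put
\begin{align*}
u(m)&=1-\left(\frac{2mY_0(m)^B-7^B-6^B}{7^B-6^B}\right)^2
      -m\big(C\sigma(m)\big)^B-m^{2d}F\big(Y(m)\big)^{2B},\\
v(n)&=1-n^{2d}\big(C^2\sigma(n)\big)^B .
\end{align*}
Only signs matter, so by Proposition~\ref{pr:closure}(iii) it suffices to
prove the equivalence for these rational LRS.

Suppose that~\eqref{eq:sep} holds. Write $n=Nm$, $H=m^{1/B}\geq N$ and
$Y=Y(m)$. Each term subtracted from $1$ in $u(m)$ and $v(n)$ is nonnegative,
hence less than~$1$. As $B$ is odd and $n\geq m$, this gives
\[
6<HY_0<7,\qquad \sigma(m)<\frac1{CH},\qquad |F(Y)|<\frac1{H^d},\qquad
\sigma(n)<\frac1{C^2H^{2d}} .
\]
By Proposition~\ref{pr:z}, the numbers $y_j=z_j(m,n)/m$ are integers. They
satisfy $2\pi y_j=N\delta_j(m)-\delta_j(n)$. Lemma~\ref{le:read} applies at
both $m$ and~$n$, and yields
\begin{equation}\label{eq:seperr}
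|NY_j-2\pi y_j|\leq N\sigma(m)^{d+1}+2\sigma(n)^{1/2}\leq\frac3{CH^d}.
\end{equation}
Since $|Y_j|\leq1$, the points $NY$ and $2\pi y$ lie in the cube
$[-2H,2H]^{k+1}$. By~\eqref{eq:lip},
\[
(2\pi)^d|F(y)|\leq N^d|F(Y)|+c_F(2H)^{d-1}\frac3{CH^d}<1+\frac34 .
\]
Hence $F(y)=0$. The bound in~\eqref{eq:seperr} is less than $1/H$, so
\[
0<\frac{6N-1}H<2\pi y_0<\frac{7N+1}H\leq8 .
\]
Thus $y_0=1$, and $(y_1,\dots,y_k)$ is an integer zero of~$P$.

Conversely, let $(y_1,\dots,y_k)$ be an integer zero and put $y_0=1$. For
large $N$, Lemma~\ref{le:kron} provides $m$ with $N^B\leq m<N^B+N^A$ and
\[
\delta_j(m)=\frac{2\pi y_j}N+\eps_j,\qquad |\eps_j|\leq N^{-2d-2}.
\]
Let $N\to\infty$. Then $m/N^B\to1$ and $\sigma(m)=O(N^{-2})$. By
Lemma~\ref{le:read}, $Y_j(m)=2\pi y_j/N+O(N^{-2})$. By~\eqref{eq:lip},
$F(Y(m))=O(N^{-d-1})$. So the last two terms of $u(m)$ tend to zero. Also
$mY_0(m)^B$ tends to $(2\pi)^B$, which lies strictly between $6^B$
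and~$7^B$. Hence $u(m)$ has a positive limit.

For $n=Nm$ we have $\delta_j(n)=N\eps_j$, so $\sigma(n)=O(N^{-4d-2})$. On
the other hand, $n^{2d}=O(N^{2d(B+1)})=O(N^{4dB})$. Hence $v(n)\to1$, and
\eqref{eq:sep} holds for large~$N$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th:sum}}]
Take $u$, $v$, $B$ from Lemma~\ref{le:sep}. Consider the following system in
seven positive integers $m,N,s,n,t_1,t_2,t_3$:
\begin{gather*}
s-m-N=0,\qquad s^2-m^2-N^2-2n=0,\\
u(m)-t_1=0,\qquad v(n)-t_2=0,\qquad m+1-N^B-t_3=0 .
\end{gather*}
The first two equations force $n=Nm$. So the system is solvable
iff~\eqref{eq:sep} is, that is, iff $P$ has an integer zero.

The five left sides take integer values, and the powers
$1,\rho,\dots,\rho^4$ of $\rho=\sqrt[5]2$ are linearly independent
over~$\QQ$. Multiply the equations by these powers and add them. The
resulting equation is equivalent to the system. Each of its terms involves
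at most one unknown, so its left side is a sum of seven LRS with terms in
$\ZZ[\rho]$. The DPRM theorem finishes the proof.
\end{proof}

\section{Undecidable variants of the regular realizability\\ and
reachability problems}\label{sec:variants}

For a fixed language $\mathcal L$, called a filter, the
\emph{$\mathcal L$-realizability problem} asks whether a given deterministic
finite automaton accepts a word of~$\mathcal L$.

Let $a_1,\dots,a_r$ be positive integers. A \emph{block of shape}
$(a_1,\dots,a_r)$ is a word $v_1\star v_2\star\dots\star v_r$, where the
\emph{field} $v_s$ is a binary word of length $a_s$ and $\star$ is a marker
symbol. The filter $P_\BB^{(r)}$ consists of the words
$\#\beta_1\#\beta_2\#\dots\beta_M\#$ in which $\beta_1,\dots,\beta_M$ list
all blocks of some one shape, each exactly once.

Thus $P_\BB^{(1)}$ is the permutation filter of \cite{TV}, and its
realizability problem is Turing equivalent to CHP$_1$. The filter
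$P_\BB^{(2)}$ differs from it only by one marker at a common position in the
blocks.

\begin{theorem}\label{th:filter}
The tenth problem over $\QQ$ is $m$-reducible to the
$P_\BB^{(2)}$-realizability problem, which is therefore undecidable by
\textup{\cite{OpenAI}}. The tenth problem over $\ZZ$ is $m$-reducible to the
$P_\BB^{(3)}$-realizability problem.
\end{theorem}

The proof adapts the idea from \cite{TV} of comparing two sets of blocks by
listing their elements in pairs.

\begin{lemma}\label{le:auto}
From an integral $r$-fold LRS $w$ one can construct a regular language that
meets $P_\BB^{(r)}$ iff $w(n_1,\dots,n_r)>0$ for some $n_1,\dots,n_r\geq1$.
\end{lemma}

\begin{proof}
Let $w$ be given by~\eqref{eq:lrs}, and let $x_i$, $h_j$ be the components
of $x$ and~$h$. Choose $\ell\geq1$ so that $2^\ell$ is at least
$\sum_{i,j}|x_ih_j|$ and at least the sum of the absolute values in any
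column of any~$\Phi_s$. Call binary words of length $\ell$ \emph{digits}.

Assign to the pairs $(i,j)$ disjoint sets of $|x_ih_j|$ digits. Further, for
each $s$ and $i$, assign to the indices $i'$ disjoint sets of
$|(\Phi_s)_{i'i}|$ digits. Some digits may stay unassigned.

A finite automaton reads a block digit by digit and stores a current index,
a final index and a sign. If the first digit is assigned to $(i,j)$, it
stores $i$, $j$ and the sign of $x_ih_j$. Suppose that it reads a later
digit in the field $s$ while the current index is~$i$. If this digit is
assigned to~$i'$, it replaces $i$ by $i'$ and multiplies the sign by that of
$(\Phi_s)_{i'i}$.

Call a block \emph{valid} if its shape is
\begin{equation}\label{eq:shape}
\big(\ell(n_1+1),\ \ell n_2,\ \dots,\ \ell n_r\big),\qquad
n_1,\dots,n_r\geq1,
\end{equation}
no unassigned digit is met, and at the end the current index equals the
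final one. Let $\mathcal B_+$ and $\mathcal B_-$ be the sets of valid blocks
with positive and negative final sign. Let $\mathcal B_0$ consist of all
other words over $\{0,1,\star\}$. These three languages are regular.

Expand the product $h(\Phi_r^{n_r}\cdots\Phi_1^{n_1}x)$ as a sum over
sequences of indices. The absolute value of a summand is the number of valid
blocks of shape~\eqref{eq:shape} that follow its sequence, and its sign is
their final sign. So among the blocks of this shape, the number of those in
$\mathcal B_+$ minus the number of those in $\mathcal B_-$ equals
$w(n_1,\dots,n_r)$. Other shapes have no valid blocks.

The regular language
\[
\#\,(\mathcal B_+\#\,\mathcal B_-\#)^*\,(\mathcal B_+\#)^+\,
(\mathcal B_0\#)^*
\]
contains a list of all blocks of a given shape iff more of them lie in
$\mathcal B_+$ than in $\mathcal B_-$. Hence it has the required property.
\end{proof}

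\begin{proof}[Proof of Theorem~\textup{\ref{th:filter}}]
Let $W$ be an integral LRS with the same signs as~$w_P$. For $r=2$ apply
Lemma~\ref{le:auto} to~$W$ and use Theorem~\ref{th:code}(a). For $r=3$ apply
it to $1-E^2$, where $E$ is obtained from $W$ by~\eqref{eq:E}.
\end{proof}

Next we turn to a single map. Karimov, Kelmendi, Ouaknine and Worrell
\cite{KKOW} study \emph{multiple reachability}: given a rational matrix and
semialgebraic source and target sets, is there a source point whose orbit
contains $\mu$ distinct points of the target? They reduce the case $\mu=1$
to hitting a polytope by one orbit, and they prove undecidability for
$\mu=9$.

\begin{cor}\label{co:multi}
The tenth problem over $\QQ$ is $m$-reducible to each of the following
problems.
\begin{itemize}
\item[\textup{(i)}] Given a rational matrix $\Psi$, a vector $x'$ and a
bilinear form $Q$, decide whether $Q(\Psi^mx',\Psi^nx')>0$ for some $m,n$.
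\item[\textup{(ii)}] Multiple reachability with $\mu=2$ and a hyperplane
target.
\end{itemize}
\end{cor}

\begin{proof}
Write $w_P(m,n)=h\Phi_1^m\Phi_2^nx$, with $h$ a row vector. For (i) take
$\Psi=\Phi_1^{\mathsf T}\oplus\Phi_2$ and $x'=(h^{\mathsf T},x)$. Let $Q$ be
the scalar product of the first half of its first argument with the second
half of its second argument. Then $Q(\Psi^mx',\Psi^nx')=w_P(m,n)$.

For (ii) consider the linear map
$(\xi,\eta,\zeta)\mapsto(\Psi\xi,\eta,\zeta)$, the source
$\{\xi=x',\ Q(\eta,\zeta)>0\}$ and the target
$\{|\xi-\eta|^2|\xi-\zeta|^2=0\}$. The orbit of a source point has two
distinct points in the target iff $\eta$ and $\zeta$ are distinct points of
the orbit of~$x'$. Such a source point exists iff $w_P$ has a positive term.
Indeed, if $w_P(m,n)>0$, then $\Psi^mx'\neq\Psi^nx'$, because
$w_P(m,m)\leq0$.

Finally, replace each point by the vector of all monomials of degree at
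most~$4$ in its coordinates. This substitution is injective. The map stays
linear, the source stays semialgebraic, and the target is now cut out by a
hyperplane.
\end{proof}

The last application concerns emptiness of probabilistic automata over two
letters with commuting transition matrices. This problem is shown to be
NP-hard in \cite{BS}, where the automata are also polynomially ambiguous.
Ours need not be.

\begin{cor}\label{co:pfa}
The tenth problem over $\QQ$ is $m$-reducible to the following problem.
Given commuting doubly stochastic rational matrices $M_1$, $M_2$ of
order~$D'$, decide whether a specified entry of $M_1^mM_2^n$ exceeds $1/D'$
for some $m,n$.
\end{cor}

\begin{proof}
We check that Turakainen's construction \cite{Tur} preserves commutativity.
Represent $w_P$ in the form~\eqref{eq:lrs} in dimension~$D$.
By~\eqref{eq:w}, $w_P(0,0)=0$ and $w_P(1,0)\neq0$. So after a rational
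change of basis, $x$ is the first basis vector and $h$ is the second
coordinate.

Let $D'=D+2$ and number the coordinates of $\QQ^{D'}$ from $0$ to $D+1$.
Define linear maps $U\colon\QQ^D\to\QQ^{D'}$ and $V\colon\QQ^{D'}\to\QQ^D$
by
\[
U\xi=\Big(0,\xi_1,\dots,\xi_D,-\sum_i\xi_i\Big),\qquad
V\eta=(\eta_1-\eta_0,\dots,\eta_D-\eta_0).
\]
Let $J$ be the matrix of order $D'$ with all entries $1/D'$. Then $VU=I$,
$JU=0$ and $VJ=0$. For a small rational $\eps>0$ the matrices
$M_s=J+\eps U\Phi_sV$ are positive and doubly stochastic, and they commute.
For $m+n\geq1$,
\[
M_1^mM_2^n=J+\eps^{m+n}U\Phi_1^m\Phi_2^nV .
\]
The entry in row $2$ and column $1$ is $1/D'+\eps^{m+n}w_P(m,n)$. For
$m=n=0$ it is~$0$.
\end{proof}

\begin{remark}
The construction does not extend to one index, because the angles cancel
in~\eqref{eq:z} only when two moments of time are compared. In view of
Theorem~\ref{th:two}, $r=1$ is the only number of maps for which
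decidability of the chamber hitting problem and of the nonnegativity problem
remains open. For the Skolem problem the remaining cases are $r=1$ and
$r=2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBCIL} \emph{Babai L., Beals R., Cai J.-Y., Ivanyos G., Luks E.~M.}
Multiplicative equations over commuting matrices. Proc. SODA 1996.
P.~498--507.

\bibitem{BW} \emph{Baker A., W\"ustholz G.}
Logarithmic forms and group varieties. J. Reine Angew. Math. 1993.
Vol.~442. P.~19--62.

\bibitem{BHHKP} \emph{Bell P., Halava V., Harju T., Karhum\"aki J.,
Potapov I.} Matrix equations and Hilbert's tenth problem. Internat. J.
Algebra Comput. 2008. Vol.~18. P.~1231--1241.

\bibitem{BS} \emph{Bell P.~C., Semukhin P.}
Decision questions for probabilistic automata on small alphabets. Logical
Methods in Computer Science. 2023. Vol.~19, no~4. Paper~36.

\bibitem{BH} \emph{Blanchard E., Hieronymi P.}
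Decidability bounds for Presburger arithmetic extended by sine. Ann. Pure
Appl. Logic. 2024. Vol.~175.

\bibitem{CMP} \emph{Cerlienco L., Mignotte M., Piras F.}
Suites r\'ecurrentes lin\'eaires: propri\'et\'es alg\'ebriques et
arithm\'etiques. Enseign. Math. 1987. Vol.~33. P.~67--108.

\bibitem{DM} \emph{Derksen H., Masser D.}
Linear equations over multiplicative groups, recurrences, and mixing~II.
Indag. Math. 2015. Vol.~26. P.~113--136.

\bibitem{Hier} \emph{Hieronymi P.}
Defining the set of integers in expansions of the real field by a closed
discrete set. Proc. Amer. Math. Soc. 2010. Vol.~138. P.~2163--2168.

\bibitem{Jones} \emph{Jones J.~P.}
Universal Diophantine equation. J. Symbolic Logic. 1982. Vol.~47.
P.~549--571.

\bibitem{KKOW} \emph{Karimov T., Kelmendi E., Ouaknine J., Worrell J.}
Multiple reachability in linear dynamical systems. Proc. LICS 2025.
P.~651--663.

\bibitem{KNO} \emph{Karimov T., Nieuwveld J., Ouaknine J.}
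Rich sequences and decidability of arithmetic theories. arXiv:2609.20415.
2026.

\bibitem{LOW} \emph{Luca F., Ouaknine J., Worrell J.}
Conjectural decidability of the Skolem problem. arXiv:2607.15510. 2026.

\bibitem{Mat79} \emph{Matiyasevich Yu.~V.}
Algorithmic undecidability of exponential Diophantine equations in three
unknowns. In: Studies in the theory of algorithms and mathematical logic.
Moscow: Nauka, 1979. P.~69--78 (in Russian).

\bibitem{Mat} \emph{Matiyasevich Yu.~V.}
Hilbert's tenth problem. MIT Press, 1993.

\bibitem{MR} \emph{Matiyasevich Yu., Robinson J.}
Reduction of an arbitrary Diophantine equation to one in 13 unknowns. Acta
Arith. 1975. Vol.~27. P.~521--553.

\bibitem{MST} \emph{Mignotte M., Shorey T.~N., Tijdeman R.}
The distance between terms of an algebraic recurrence sequence. J. Reine
Angew. Math. 1984. Vol.~349. P.~63--76.

\bibitem{OpenAI} \emph{OpenAI.}
Hilbert's tenth problem over the rational numbers. Preprint, September~24,
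2026. github.com/openai/math.

\bibitem{OW} \emph{Ouaknine J., Worrell J.}
Positivity problems for low-order linear recurrence sequences. Proc. SODA
2014. P.~366--379.

\bibitem{Rich} \emph{Richardson D.}
Some undecidable problems involving elementary functions of a real variable.
J. Symbolic Logic. 1968. Vol.~33. P.~514--520.

\bibitem{SunZ} \emph{Sun Z.-W.}
On Hilbert's tenth problem over the integers with few unknowns.
arXiv:2609.01594. 2026.

\bibitem{SunQ} \emph{Sun Z.-W.}
27 unknowns for Hilbert's tenth problem over the rationals.
arXiv:2610.20691. 2026.

\bibitem{TV} \emph{Tarasov S., Vyalyi M.}
Orbits of linear maps and regular languages. arXiv preprint. 2010.

\bibitem{Tur} \emph{Turakainen P.}
Generalized automata and stochastic languages. Proc. Amer. Math. Soc. 1969.
Vol.~21. P.~303--309.

\bibitem{Ver} \emph{Vereshchagin N.~K.}
Occurrence of zero in a linear recursive sequence. Math. Notes. 1985.
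Vol.~38, no~2.

\end{thebibliography}
\end{document}
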